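\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{A maximum principle for extinction in stochastic reaction networks
with absolute concentration robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Enciso and Johnston proved that a class of conservative,
deficiency one reaction networks must undergo an extinction event when
modeled stochastically [J.~R.~Soc.~Interface, 2014]. We give a short,
self-contained proof of their theorem under its original hypotheses. A
dimension count produces a linear function of the molecular counts that can
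be increased whenever a non-terminal complex is on, and that reactions out
of terminal complexes do not change. The theorem follows by examining the
states where this function is largest. A second short argument of the same
kind proves their more general criterion, which allows any deficiency.
\end{abstract}

\section{Introduction}

The structure of a biochemical network can decide its long-term behavior
even when its rate constants are unknown. Shinar and Feinberg \cite{SF}
found structural conditions under which one species of a deterministic
mass-action system takes the same value at all positive equilibria, a
property called \emph{absolute concentration robustness} (ACR). Anderson,
Enciso and Johnston \cite{AEJ} then showed that, for conservative networks,
slightly weaker conditions force an extinction event in the stochastic
model: eventually, every non-terminal complex is turned off for good.

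Their proof passes to a reduced network, applies the ergodic theorem and the
law of large numbers for Poisson processes, and uses two structure theorems
about kernels associated with the Kirchhoff matrix. The simplest earlier
proof that we know is the combinatorial one of Brijder
\cite[Corollary~3]{Br}. It partially orders the strong linkage classes,
selects an exit reaction from each minimal non-terminal class, builds an
infinite reaction sequence by a nested iteration, extracts a cycle from it,
and contradicts a lemma on the supports of $T$-invariants. Johnston,
Anderson, Craciun and Brijder \cite{JACB} developed this method further.
Anderson and Cappelletti \cite{AC} showed that conservation and ACR alone do
not imply extinction.

In this paper we replace those constructions by maximizing a single linear
function. The proof needs only the rank--nullity theorem and the definition
of recurrence. Its ingredients have precedents. The idea of avoiding the
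reactions out of a dominated complex comes from \cite{AEJ}, and the detour
in our Step~2 is the basic move of \cite{Br}. Our dimension count is a dual
form of those in \cite{SF} and \cite[Lemma~3]{Br}. For deterministic models,
linear functions appear as integrators of ACR systems in work of
Cappelletti, Gupta and Khammash \cite{CGK}, and as Lyapunov functions of
deficiency zero networks in work of Agarwal, Craciun, Deshpande and Jin
\cite{ACDJ}. The maximum principle is a standard device for finite Markov
chains. What we add is the function in \eqref{eq:h} below, and the
observation that its maximum settles the theorem.

Section~\ref{sec:example} shows the argument on a small network.
Section~\ref{sec:results} contains the definitions, the theorem, its
complete proof, and an illustration. A brief discussion follows. The
criterion of \cite{AEJ} for higher deficiency is proved in the Supporting
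Material, on which the main proof does not depend.

\section{A motivating example}
\label{sec:example}

Take the network
\begin{equation}\label{eq:toy}
A+B\to 2B,\qquad B\to A
\end{equation}
of \cite{SF,AEJ}, and let $x_0$ be a recurrent state. The total count
$x_A+x_B$ is conserved, so finitely many states can be reached from $x_0$.
Choose one of them, $x$, with $x_A$ as large as possible. Then $x_B=0$,
since otherwise $B\to A$ would increase $x_A$. No reaction can occur at $x$,
and yet the chain must be able to return to $x_0$. Hence $x_0=x$, and $B$ is
extinct at $x_0$.

The count $x_A$ is not monotone along trajectories, since the first reaction
lowers it. It was enough that $x_A$ \emph{can} be raised as long as $B$ is
present. We will see that a deficiency of one supplies a substitute for
$x_A$ in general.

\section{Results pertaining to extinction}
\label{sec:results}

A \emph{reaction network} on $m$ species is a finite directed graph with
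vertex set $\Cx\subset\Z^m_{\ge0}$ and edge set $\Rx$. The vertices are
\emph{complexes} and the edges $y\to y'$ are \emph{reactions}. Let $n$ be
the number of complexes, $\ell$ the number of connected components, and $s$
the dimension of the span of the \emph{reaction vectors} $y'-y$. The
\emph{deficiency} is $n-\ell-s$. The network is \emph{conservative} if some
$w\in\R^m_{>0}$ is orthogonal to every reaction vector. A \emph{positive
equilibrium} of the mass-action system with rate constants $k_{y\to y'}>0$
is a vector $c\in\R^m_{>0}$ such that
\begin{equation}\label{eq:flux}
\sum_{y\to y'\in\Rx}v_{y\to y'}\,(y'-y)=0,
\qquad\text{where }\;
v_{y\to y'}=k_{y\to y'}\prod_{i=1}^m c_i^{y_i}>0 .
\end{equation}

Paths are directed and may have length zero. A complex $y$ is
\emph{terminal} if every complex that can be reached from $y$ by a path has
a path back to $y$. As in any finite directed graph, every complex has a
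path to a terminal one, and paths from terminal complexes meet only terminal
complexes. We write $\Nt$ for the set of non-terminal complexes. A reaction
$y\to y'$ \emph{leaves} a set of complexes if the set contains $y$ but not
$y'$, and \emph{enters} it if the set contains $y'$ but not $y$. Thus no
reaction enters $\Nt$.

The stochastic model is a continuous time Markov chain on $\Z^m_{\ge0}$ in
which the reaction $y\to y'$ moves the state $x$ to $x+y'-y$. A complex $y$
is \emph{on} at $x$ if $x\ge y$ in every coordinate, and \emph{off}
otherwise. The kinetics is \emph{stoichiometrically admissible} if each
reaction $y\to y'$ has positive rate exactly where $y$ is on. A state is
\emph{accessible} from $x$ if zero or more transitions of positive rate lead
to it from $x$. Absorbing states count as positive recurrent. We use two
facts about the chain.
\begin{enumerate}
\item[(i)] If $y$ is on at $x$, then any path from $y$ to a complex $z$ can
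be \emph{run} from $x$, because each reaction turns on the source of the
next. This leads to an accessible state at which $z$ is on.
\item[(ii)] If $x_0$ is recurrent and $x$ is accessible from $x_0$, then
$x_0$ is accessible from $x$. Otherwise the chain would fail to return to
$x_0$ with positive probability.
\end{enumerate}

\subsection{The extinction theorem and its proof}

The following is Theorem~2 of \cite{AEJ}, where the relation $y_1\ge y_2$ is
written $y_1\ll y_2$ and $y_1$ is called \emph{dominated}.

\begin{theorem}[Anderson, Enciso and Johnston]\label{thm:main}
Let a conservative reaction network of deficiency one have a positive
mass-action equilibrium for some rate constants. Assume that it has two
distinct non-terminal complexes with $y_1\ge y_2$. Then, under every
stoichiometrically admissible kinetics, every non-terminal complex is off at
every positive recurrent state.
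\end{theorem}

\begin{proof}
Let $\Up$ be the set of complexes that have a path to $y_1$. Then
$\Up\subseteq\Nt$, and no reaction enters $\Up$. Some reaction leaves $\Up$,
since $y_1$ has a path to a terminal complex. Also $y_2\notin\Up$, since
$w\cdot y$ is constant along paths and $w\cdot y_2<w\cdot y_1$.

\medskip
\noindent\emph{Step 1. There are $h\in\R^m$ and $\gamma\in\R$ such that, for
every reaction $y\to y'$,}
\begin{equation}\label{eq:h}
h\cdot(y'-y)=\one\{y\to y'\text{ leaves }\Nt\}
-\gamma\,\one\{y\to y'\text{ leaves }\Up\}.
\end{equation}
For $f:\Cx\to\R$, let $\nabla f\in\R^{\Rx}$ have entries $f(y')-f(y)$. The
kernel of $\nabla$ consists of the functions constant on connected
components, so its image $D$ has dimension $n-\ell$. The linear functions
$f(y)=h\cdot y$ give a subspace $L\subseteq D$. This is the row space of the
matrix whose columns are the reaction vectors, so $\dim L=s=n-\ell-1$.

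No reaction enters $\Nt$ or $\Up$, so the two indicators in \eqref{eq:h} are
the entries of $a=-\nabla\one_{\Nt}$ and $b=-\nabla\one_{\Up}$, which lie in
$D$. The positive vector $v$ is orthogonal to $L$ by \eqref{eq:flux},
whereas $v\cdot b>0$. Hence $b\notin L$, so $D=L+\R b$ and $a-\gamma b\in L$
for some $\gamma$. This is \eqref{eq:h}.

\medskip
\noindent\emph{Step 2. If a non-terminal complex $y$ is on at $x$, then a
state $x'$ with $h\cdot x'=h\cdot x+1$ is accessible from $x$.}

If $y\notin\Up$, run a path from $y$ to a terminal complex. It avoids $\Up$
and leaves $\Nt$ exactly once, so it raises $h\cdot x$ by one. If $y\in\Up$,
first run a path from $y$ to $y_1$. It stays in $\Up\subseteq\Nt$, so it
does not change $h\cdot x$. Now $y_1$ is on, hence so is $y_2$, and the
first case applies to $y_2$.

\medskip
\noindent\emph{Step 3. Every non-terminal complex is off at a recurrent
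state $x_0$.}

The states accessible from $x_0$ satisfy $w\cdot x=w\cdot x_0$, so there are
finitely many of them. Call those that maximize $h\cdot x$ \emph{maximal}.
By Step~2, every non-terminal complex is off at a maximal state. The
reactions that can occur there have terminal sources, so by \eqref{eq:h}
they preserve $h\cdot x$. Thus every state accessible from a maximal state
is maximal. By (ii), this includes $x_0$.
\end{proof}

A finite Markov chain reaches its positive recurrent states with probability
one and remains among them. From any initial state, therefore, all
non-terminal complexes are almost surely off from some time onward.

\subsection{EnvZ/OmpR signaling system}

The function $h\cdot x$ is easy to write down in practice. The EnvZ/OmpR
mechanism studied in \cite{SF,AEJ} is
\begin{gather*}
XD\rightleftarrows X\rightleftarrows XT\to X_p,\\
X_p+Y\rightleftarrows X_pY\to X+Y_p,\\
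XD+Y_p\rightleftarrows XDY_p\to XD+Y.
\end{gather*}
Take $y_1=XD+Y_p$ and $y_2=XD$, so that $\Up=\{XD+Y_p,\;XDY_p\}$. Letting
each species name stand for its count, put
\[
h\cdot x=X_p+X_pY+2\,Y_p+2\,XDY_p .
\]
The reversible reactions preserve this quantity. The three irreversible ones
change it by $+1$, $+1$ and $-2$, in the order displayed, so \eqref{eq:h}
holds with $\gamma=3$. If $X_{tot}$ and $Y_{tot}$ are the conserved totals
of the two proteins, then
\[
X_{tot}+2Y_{tot}-h\cdot x=X+XD+XT+XDY_p+2\,X_pY+2\,Y.
\]
For given positive totals, the maximum is therefore attained only at
$X_p=X_{tot}$, $Y_p=Y_{tot}$. This is the absorbing state found in
\cite{AEJ}.

\section{Discussion}

Each hypothesis of Theorem~\ref{thm:main} has a visible role in the proof.
One would like a linear function that counts the reactions leaving $\Nt$.
Deficiency one says that there is a single linear obstruction to finding it.
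The positive equilibrium shows that the obstruction can be removed by
altering the increments on the reactions leaving $\Up$. Domination ensures
that those reactions never have to be used. Conservation keeps $y_2$ outside
$\Up$ and guarantees that a maximum exists.

The longer arguments of \cite{Br,JACB} also yield extinction criteria for
other classes of networks, which we do not reprove here. The general
criterion of \cite{AEJ} does follow from the maximum principle, as we show
next.

\appendix
\bigskip
\begin{center}
{\large\bf Supporting Material}
\end{center}

\section{Higher deficiency models}

Given rate constants $k_{y\to y'}>0$, define for each complex $y$ the vector
\[
d_y=\sum_{y':\;y\to y'\in\Rx}k_{y\to y'}\,(y'-y).
\]
The map $\Psi\mapsto\sum_y\Psi_y d_y$ is the one denoted by $YA_k$ in
\cite{AEJ}.

\begin{theorem}[Anderson, Enciso and Johnston]\label{thm:general}
Let a conservative network have a set $\Cx^*\subseteq\Nt$ with the following
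properties.
\begin{enumerate}
\item For each $y\in\Cx^*$ there is a non-terminal complex $z\ne y$ with
$y\ge z$.
\item For some rate constants, every $\Psi\in\R^{\Cx}_{\ge0}$ that satisfies
$\sum_y\Psi_y d_y=0$ and vanishes on $\Cx^*$ also vanishes on $\Nt$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{remark}
This is Theorem~3.3 in the supplement of \cite{AEJ}. There, condition~2 is
imposed on the whole kernel. As in \cite[Theorem~2]{Br}, we require it only
for non-negative $\Psi$.
\end{remark}

We use Farkas' lemma \cite[Section~7.3]{Sch}: if $u\in\R^d$ is not a
non-negative linear combination of $u_1,\dots,u_p\in\R^d$, then some
$g\in\R^d$ satisfies $g\cdot u<0$ and $g\cdot u_i\ge0$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By condition~2, the vector $(0,1)\in\R^m\times\R$ is not a non-negative
combination of the vectors $(d_y,\one_{\Nt}(y))$ with $y\notin\Cx^*$. After
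scaling, Farkas' lemma gives a vector $g=(h,-1)$ with
\begin{equation}\label{eq:drift}
h\cdot d_y\ge\one_{\Nt}(y)\qquad\text{for all }y\in\Cx\setminus\Cx^*.
\end{equation}
Let $x_0$ be recurrent, and let $x$ maximize $h\cdot x$ among the finitely
many states accessible from $x_0$. Suppose that $y\notin\Cx^*$ is on at $x$.
By maximality, $h\cdot(y'-y)\le0$ for every reaction $y\to y'$. Comparison
with \eqref{eq:drift} shows that $y$ is terminal and that all of these
increments are zero.

If some non-terminal complex were on at $x$, then one that is minimal for
$\le$ among such complexes would lie outside $\Cx^*$ by condition~1. We have
just excluded this. So at a maximizer only terminal complexes are on, and
their reactions lead to maximizers. By (ii), $x_0$ is a maximizer.
\end{proof}

\section{Comments on Theorems \ref{thm:main} and \ref{thm:general}}

\subsection{The two complexes must be distinct}

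Distinctness is implicit in \cite{AEJ} and explicit in \cite{Br}, and both
theorems need it. The network $A\to B$, $2B\to2A$ is conservative, has
deficiency one, and has positive equilibria. If a complex could be compared
with itself, this network would satisfy the hypotheses of both theorems,
with $\Cx^*=\Nt$ in the second. Yet its chain cycles forever through
$(2,0)$, $(1,1)$ and $(0,2)$.

\subsection{The role of the conservation relation}

Without conservation, the conclusion of Theorem~\ref{thm:main} still holds
at each recurrent state $x_0$ from which finitely many states are
accessible. If $y_2\notin\Up$, the proof is unchanged. If $y_2\in\Up$, then
no complex of $\Up$ is on at any state accessible from $x_0$. Otherwise we
could turn $y_1$ on and then run a path from $y_2$ to $y_1$ arbitrarily
often, adding $y_1-y_2\ne0$ each time. The second case of Step~2 therefore
never arises, and the rest of the proof applies. This covers the formulation
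for structurally bounded networks in \cite[Corollary~3]{Br}.

Finiteness cannot simply be dropped. For the counterexample $A+B\to0$,
$B\to A+2B$ of \cite{AEJ}, Steps~1 and~2 hold with $h\cdot x=x_A$, but $x_A$
has no maximum on any class with $x_B-x_A\ge1$.

\end{document}
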